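\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\intr}{int}

\begin{document}

\title{A universal threshold for three-chromatic geometric hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for every convex set $C$ in the plane, every finite point set has a three-coloring in which no translate of $C$ with at least $15$ points is monochromatic. Dam\'asdi and P\'alv\"olgyi proved this with a large threshold depending on $C$, and asked whether a universal one exists. For point sets that fit in a translate of $C$ we obtain the best possible threshold, $3$. We also construct a smooth convex body for which $3$ is not enough without this restriction.
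\end{abstract}

\section{Introduction}

The purpose of this paper is to prove the following theorem.

\begin{theorem}\label{thm:main}
Let $C$ be a convex set and $P$ a finite set in the plane. Then $P$ has a three-coloring in which every translate of $C$ containing at least $15$ points of $P$ contains two points of different colors.

In fact, there is a $2$-degenerate graph on $P$ such that every such translate contains both ends of an edge.
\end{theorem}

A graph is \emph{$2$-degenerate} if its vertices can be ordered so that each has at most two earlier neighbors. Such a graph can be colored greedily with three colors, so the second statement implies the first. It also shows that the color of each point can be taken from its own prescribed list of three colors.

Questions of this kind go back to Pach \cite{Pach80}, who asked when a multiple covering by translates of a set splits into two coverings; see \cite{survey} for a recent account. We call the sets $P\cap(C+z)$ the \emph{traces} of $C$ on $P$. They are the edges of a hypergraph on $P$, and we want to color $P$ with few colors so that no trace of size at least $m$ is monochromatic. Since $p\in C+z$ is equivalent to $z\in p-C$, this is the same as coloring translates of $-C$ so that every point covered at least $m$ times is covered by two colors.

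For a convex body, that is, a compact convex set with non-empty interior, four colors suffice with $m=2$, by the planarity of Delaunay graphs and the Four Color Theorem. For a convex polygon, two colors suffice with some $m$ depending on the polygon \cite{Pach86,PT10}. For the disk they do not.

\begin{theorem}[Pach, P\'alv\"olgyi \cite{PP}]\label{thm:PP}
For every $m$ there is a finite planar point set such that, in each of its two-colorings, some unit disk contains at least $m$ of the points, all of the same color.
\end{theorem}

The remaining case of three colors was settled by the result that we improve.

\begin{theorem}[Dam\'asdi, P\'alv\"olgyi \cite{DP}]\label{thm:DP}
Every planar convex body $C$ has a threshold $m(C)$ such that each finite point set admits a three-coloring with no monochromatic trace of $C$ of size at least $m(C)$.
\end{theorem}

They first treat point sets in a square of a small side length $r(C)$. Their argument uses the planar Illumination conjecture and a strengthening of the theorem of Bousquet, Lochet and Thomass\'e \cite{BLT}, and the threshold it supplies for such a square already exceeds $10^{15}$. This is then multiplied by the number of small squares that a translate can meet, which depends on $C$. The first open question of \cite{DP} is whether $m$ can be made independent of $C$. Theorem~\ref{thm:main} answers it.

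We use neither of these two tools. We replace the small square by a whole translate of $C$, and solve the resulting local problem exactly.

\begin{theorem}\label{thm:local}
Let $C$ be a planar convex set and let $P$ be a finite set contained in a translate of $C$. Then there is a $2$-degenerate graph on $P$ that has an edge inside every trace of $C$ of size at least $3$. In particular, $P$ has a three-coloring in which no such trace is monochromatic.
\end{theorem}

Neither the number of colors nor the size of the traces can be lowered here (Remark~\ref{rem:sharp}). One might hope that the restriction on $P$ can simply be dropped, but this is false.

\begin{theorem}\label{thm:lower}
There are a smooth planar convex body $C$ and a set $P$ of $220$ points such that every three-coloring of $P$ has a monochromatic trace of $C$ of size $3$.
\end{theorem}

So the least threshold that works for all convex sets is between $4$ and $15$. We do not determine its exact value.

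\smallskip

Section~\ref{sec:tools} introduces the ingredients of the upper bounds:
\begin{itemize}
\item a theorem on cyclic sequences of linear orders, which is the main step (Section~\ref{sec:rank}),
\item the description of traces by such orders (Section~\ref{sec:radial}),
\item a tiling by hexagons inscribed in $C$ (Section~\ref{sec:hex}).
\end{itemize}
Section~\ref{sec:proof} derives Theorems~\ref{thm:local} and~\ref{thm:main} from them. The theorem on orders is proved in Section~\ref{sec:rankproof} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Section~\ref{sec:open} lists what remains open.

\section{Tools}\label{sec:tools}

\subsection{Rotating rankings}\label{sec:rank}

\begin{definition}
A \emph{rotating ranking} of a finite set $V$ of vertices consists of a finite, cyclically ordered set of \emph{positions} and a linear order $>_x$ on $V$ for each position $x$, with the following property: for any two vertices $u$ and $v$, the positions $x$ with $u>_x v$ are cyclically consecutive. An \emph{initial segment} at $x$ is the set of the $k$ highest vertices in $>_x$, for some $k\ge1$.
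\end{definition}

For example, rank a planar point set by a linear functional and let the functional make a full turn. The initial segments are then cut off by halfplanes.

\begin{theorem}\label{thm:rank}
For every rotating ranking of a set $V$, there is a $2$-degenerate graph on $V$ that has an edge inside every initial segment of size at least $3$.
\end{theorem}

Hypergraphs formed by such initial segments are dual-ABAB-free in the terminology of Ackerman, Keszegh and P\'alv\"olgyi \cite{AKP}. Keszegh and P\'alv\"olgyi \cite{KP} observed that dual-ABAB-free hypergraphs are four-colorable, and proved that two colors are not always enough, however large the edges are.

\subsection{Traces as initial segments}\label{sec:radial}

We first remove all degeneracies of $C$.

\begin{lemma}\label{lem:approx}
Let $C$ be a convex set, $P$ a finite set and $z_0,\dots,z_n$ vectors. There is a strictly convex body $C'$ such that, for every $j$,
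\[
P\cap(C+z_j)=P\cap(C'+z_j)=P\cap\intr(C'+z_j).
\]
\end{lemma}

\begin{proof}
Consider the finitely many points $p-z_j$ with $p\in P$. Those that lie in $C$ have a compact convex hull $C_0\subset C$, and the others lie outside $C_0$. Take a strictly convex body that contains $C_0$ in its interior and avoids the other points.
\end{proof}

The next lemma looks at a family of translates from a common point. Sweeps of this kind are used in \cite{AKP} for pseudodisks.

\begin{lemma}\label{lem:radial}
If a finite set $P$ lies in a translate of a convex set $C$, then $P$ has a rotating ranking in which every non-empty trace of $C$ is an initial segment.
\end{lemma}

\begin{proof}
Let $P\subset C+z_0$, and choose $z_1,\dots,z_n$ so that every non-empty trace is one of the sets $P\cap(C+z_j)$, $j\ge1$. By Lemma~\ref{lem:approx} and a translation, we may assume that $C$ is a strictly convex body, that $P\subset\intr C$, and that no point of $P$ lies on the boundary of any $C+z_j$.

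For $p\in P$, the body $p-C$ has the origin in its interior. For a unit vector $e$, let
\[
f_p(e)=\max\{\lambda:\lambda e\in p-C\}.
\]
The function $f_p$ is continuous. The boundaries of two different translates of a strictly convex body have at most two common points, because such a body has at most two parallel chords of a given length. Hence, for $p\ne q$, the function $f_p-f_q$ has at most two zeros on the unit circle.

Move the vectors $z_1,\dots,z_n$ slightly, without changing their traces, so that they are non-zero, their directions are distinct, and none of these directions is a zero of any $f_p-f_q$. Take the directions as positions, and at a position $e$ rank the points by $f_p(e)$. Since $f_p-f_q$ has at most two zeros, this is a rotating ranking. Finally, $p\in C+z_j$ if and only if $f_p(z_j/|z_j|)\ge|z_j|$, so each trace is an initial segment.
\end{proof}

\subsection{Inscribed hexagons}\label{sec:hex}

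\begin{theorem}[Besicovitch \cite{Bes}]\label{thm:bes}
The boundary of every planar convex body contains the six vertices of an affine image of a regular hexagon.
\end{theorem}

\begin{lemma}\label{lem:seven}
For every planar convex body $C$, the plane can be tiled by translates of a hexagon $H\subset C$ so that every translate of $C$ is contained in the union of seven tiles.
\end{lemma}

\begin{proof}
Let $H$ be the hexagon of Theorem~\ref{thm:bes}. Using affine coordinates, identify the plane with $\{x\in\mathbb R^3:x_1+x_2+x_3=0\}$ so that
\[
H=\{x:|x_1|,|x_2|,|x_3|\le1\}.
\]
The translates of $H$ by the lattice generated by $\lambda_1=(2,-1,-1)$, $\lambda_2=(-1,2,-1)$ and $\lambda_3=(-1,-1,2)$ tile the plane.

No $x\in C$ has both $x_i>1$ and $x_j<-1$. Such a point would lie beyond the lines of two adjacent sides of $H$, and their common vertex would be an interior point of $C$. Thus $C\subset T\cup(-T)$, where $T=\{x:x_1,x_2,x_3\ge-1\}$.

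We claim that $H+T$ is covered by the seven tiles $H$ and $H\pm\lambda_i$. All coordinates of a point $y\in H+T$ lie in $[-2,3]$. Suppose that $y\notin H$ and that, say, $y_1$ has the largest absolute value. If $y_1>1$, then $y_2,y_3\in[-2,0]$, so $y\in H+\lambda_1$. If $y_1<-1$, then $y_1\ge-2$ and $y_2,y_3\in[0,2]$, so $y\in H-\lambda_1$.

By symmetry the same tiles cover $H-T$, and hence $H+C$. So if $z$ lies in a tile, then $C+z$ is covered by that tile and its six neighbors.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The local statement is now immediate.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Apply Theorem~\ref{thm:rank} to the rotating ranking of Lemma~\ref{lem:radial}.
\end{proof}

As in \cite{Pach86} and \cite{DP}, we pass to arbitrary point sets by cutting the plane into cells and treating each cell separately.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
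There are finitely many traces, so by Lemma~\ref{lem:approx} we may assume that $C$ is a convex body. Take the tiling of Lemma~\ref{lem:seven}, shifted so that no point of $P$ is on the boundary of a tile. Each tile lies in a translate of $C$, so Theorem~\ref{thm:local} gives a $2$-degenerate graph on the points of that tile. These graphs are vertex-disjoint, and therefore their union is $2$-degenerate.

A translate of $C$ contains points from at most seven tiles. If it contains at least $15$ points, then at least three of them are in the same tile, and so it contains an edge of the graph of that tile.
\end{proof}

\begin{remark}\label{rem:sharp}
Theorem~\ref{thm:local} is sharp for the unit disk. Take the vertices and the center of a tiny equilateral triangle. Each of the six pairs is a trace, so with three colors the threshold $2$ fails. If two colors were enough with some threshold $m$, then the proof above would give a two-coloring of every finite point set with threshold $7m$, contradicting Theorem~\ref{thm:PP}.
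\end{remark}

\section{Proof of Theorem~\ref{thm:rank}}\label{sec:rankproof}

The plan is to remove the vertices one by one. A vertex can be removed if there are two other vertices such that every set containing it contains one of them. To find such a vertex, we shorten most initial segments to their first two elements. We cannot shorten all of them, as the four points in Remark~\ref{rem:sharp} show, and the definitions below single out the exceptions. The distinction between outer and inner vertices corresponds to the one between hull vertices and interior points in colorings for halfplanes \cite{Kes,SY}.

A \emph{system} is a rotating ranking together with an initial segment $E_x$ at each position $x$. Let $t(x)$ be the highest vertex at $x$, called the \emph{top} of $x$. If $|E_x|\ge2$, we call $x$ \emph{active}, call $E_x$ a \emph{hyperedge}, and write $s(x)$ for the second highest vertex at $x$. A vertex is \emph{outer} if it is the top of some position, active or not, and \emph{inner} otherwise.

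An inner vertex $d$ \emph{guards} a pair $\{u,v\}$ of distinct outer vertices if there are active positions $y$ and $y'$ with
\[
t(y)=u,\qquad t(y')=v,\qquad s(y)=s(y')=d.
\]
An active position $x$ is \emph{guarded} if some inner vertex guards $\{t(x),s(x)\}$. The system is \emph{admissible} if $|E_x|\ge3$ for every guarded position $x$.

\begin{proposition}\label{prop:system}
For every admissible system there is a $2$-degenerate graph on its vertices that has an edge inside every hyperedge.
\end{proposition}

Theorem~\ref{thm:rank} is the case when $|E_x|=3$ for all $x$. For the rest of this section, fix a counterexample to Proposition~\ref{prop:system} with $|V|+\sum_x|E_x|$ as small as possible. It has at least one hyperedge.

\begin{lemma}\label{lem:minimal}
The counterexample has the following properties.
\begin{enumerate}[label=(\alph*)]
\item A hyperedge has size $3$ if its position is guarded, and size $2$ otherwise. In particular, an inner vertex can occur in a hyperedge only as its lowest element.
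\item If $x$ is guarded, then the third element of $E_x$ does not guard $\{t(x),s(x)\}$.
\item For every vertex $w$ and every set $A$ of at most two other vertices, some hyperedge contains $w$ and avoids $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Shortening a hyperedge to size $3$, or an unguarded one to size $2$, changes neither the outer vertices nor the guards. The result is admissible, and a graph that works for it also works for the original system. For the second statement, note that the first two vertices at a guarded position are outer.

To \emph{deactivate} a position $x$ means to replace $E_x$ by $\{t(x)\}$. This keeps the outer vertices and creates no new guards, so it preserves admissibility.

(b) Suppose that the third element $d$ is such a guard. By (a), $\{t(x),d\}$ is the hyperedge of another position, and it is contained in $E_x$. Deactivating $x$ gives a smaller counterexample.

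(c) Suppose that every hyperedge containing $w$ meets $A$. Deactivate the positions of these hyperedges. Then delete $w$, together with the positions whose top is $w$. Every other vertex stays outer or inner as it was, so we get a smaller admissible system. Take a graph for it and join $w$ to the vertices of $A$. The new graph is $2$-degenerate and has an edge in every original hyperedge, a contradiction.
\end{proof}

We refer to these three properties as (a), (b) and (c). We will contradict them inside a shortest arc that separates some vertex from the rest of the system.

\begin{definition}
A \emph{gate} consists of two different positions $p$ and $q$ (its \emph{ends}), one of the two open arcs $I$ between them, and a vertex $c$ (its \emph{key}), such that with $a=t(p)$ and $b=t(q)$ one of the following holds:
\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item $c=a$, and $a$ is first or second at $q$;
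\item $c$ is inner, $E_p=\{a,c\}$ and $E_q=\{b,c\}$.
\end{enumerate}
We allow $a=b$. The gate \emph{traps} a vertex $w\notin\{a,b,c\}$ if $w\in E_x$ and $w>_x c$ for some $x\in I$.
\end{definition}

\begin{lemma}\label{lem:gate}
For any gate, in the notation above, the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $w$ is trapped, $w\in E_x$ and $a\notin E_x$, then $x\in I$. In particular, all positions with top $w$ lie in $I$.
\item If $x\in I$ and $a\notin E_x$, then all elements of $E_x\setminus\{b,c\}$ are trapped.
\end{enumerate}
Moreover, some gate traps a vertex.
\end{lemma}

\begin{proof}
(i) The vertex $w$ is below $c$ at $p$ and at $q$, and above $c$ somewhere in $I$. Since the ranking is rotating, $w$ is below $c$ at every position outside $I$. So if $x\notin I$ and $w\in E_x$, then $c\in E_x$ and $c$ is not the lowest element of $E_x$. By (a), $c$ is outer, and thus $a=c\in E_x$. If $t(x)=w$, then $w>_x c$, so again $x\in I$.

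(ii) If $c=a$, then $c\notin E_x$. If $c$ is inner, then it is either outside $E_x$ or its lowest element. In both cases every element of $E_x\setminus\{c\}$ is above $c$ at $x$.

For the last statement, suppose first that $a=s(q)$ is outer for some active $q$. Let $b=t(q)$ and choose $p$ with $t(p)=a$. By (c), some hyperedge contains $a$ and avoids $b$, so there is a third vertex. By (c) again, some hyperedge $E_x$ avoids both $a$ and $b$. The gate with ends $p,q$, key $a$, and arc containing $x$ traps $t(x)$.

Otherwise, by (a), every hyperedge consists of an outer and an inner vertex. By (c), an inner vertex $c$ lies in three different hyperedges. The positions of two of them are the ends of a gate that traps the top of the third.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:system}]
Among the gates that trap a vertex, choose one with $|I|$ as small as possible, and denote its data by $p,q,I,a,b,c$. From now on ``trapped'' refers to this gate, and (i), (ii) refer to Lemma~\ref{lem:gate}. Order $\{p\}\cup I\cup\{q\}$ linearly along the arc from $p$ to $q$, and use interval notation in it. Call a gate \emph{short} if its ends are in $(p,q]$ and its arc is the interval between them. By minimality, no short gate traps any vertex.

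\medskip
\noindent\emph{Step 1. Every hyperedge $E_x$ with $x\in I$ and $a\notin E_x$ has size $2$.}

Suppose that $E_x=\{u,v,z\}$, where $z$ is the lowest element. By (a) and (b), the pair $\{u,v\}$ is guarded by an inner vertex $d\notin E_x$. The vertices $u$ and $v$ are outer and differ from $a$, so they differ from $c$. By (ii), each of them is trapped or equal to $b$; say $u$ is trapped.

By (i), the hyperedge $\{u,d\}$ occurs at a position $y\in I$, so by (ii) either $d$ is trapped or $d=c$. The hyperedge $\{v,d\}$ occurs at a position $y'\in(p,q]$. Indeed, this follows from (i) if $v$ or $d$ is trapped, and otherwise $v=b$, $d=c$ and we take $y'=q$.

If $x$ lies between $y$ and $y'$, then the short gate with ends $y,y'$ and key $d$ traps $z$. If $y$ lies between $x$ and $y'$, then the short gate with ends $y',x$ and key $v$ traps $d$, as $d>_y v$. Likewise, if $y'$ lies between $x$ and $y$, then the short gate with ends $y,x$ and key $u$ traps $d$. All three cases are impossible.

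\medskip
\noindent\emph{Step 2. The first new top.}

By (c), a trapped vertex lies in a hyperedge that avoids $a$ and $b$, and by (i) its position is in $I$. So there is a first position $x\in I$ whose top $v$ differs from $a$ and $b$. The vertex $v$ is trapped. All positions in $[p,x)$ have top $a$: if $b\neq a$ were the top of one of them, that position and $q$ would be the ends of a short gate trapping $v$.

Let $y\in(x,q]$ be the first position after $x$ whose top is not $v$, and let $v'=t(y)$. No position in $[y,q]$ has top $v$, since together with $x$ it would give a short gate trapping $v'$. Thus the positions with top $v$ are exactly those of $[x,y)$, and every position of $(p,q]$ whose top is neither $a$ nor $v$ lies in $[y,q]$. We also have:
\begin{equation}\label{eq:next}
\text{if a short gate has ends $r\in[x,y)$ and $r'\in[y,q]$, then $t(r')=v'$.}
\end{equation}
Otherwise $y$ would lie strictly between the ends. The key is $v$, $t(r')$ or an inner vertex, so this gate would trap $v'$.

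\medskip
\noindent\emph{Step 3. Every hyperedge that contains $v$ and avoids $a$ is either $\{v,v'\}$, or $\{v,d\}$ for an inner vertex $d$ such that $\{v',d\}$ is the hyperedge of a position in $[y,q]$.}

By (i) and Step 1, such a hyperedge is a pair $E_r=\{v,u\}$ with $r\in I$.

Suppose that $u$ is outer. By (ii) it is trapped or equal to $b$, so it is the top of a position $r'\in(p,q]$, and then $r'\in[y,q]$. If $t(r)=v$, then $r'$ and $r$ are the ends of a short gate with key $u$. If $t(r)=u$, then $r\in[y,q]$, and $x$ and $r$ are the ends of a short gate with key $v$. In both cases $u=v'$ by \eqref{eq:next}.

Suppose that $u$ is inner, so that $r\in[x,y)$. If $u=c$, let $r'=q$. Otherwise $u$ is trapped by (ii), and by (c) we can choose a hyperedge $E_{r'}$ that contains $u$ and avoids $a$ and $v$. By (i) and Step 1, it is a pair and $r'\in I$. In both cases $r'\in[y,q]$ and $E_{r'}=\{t(r'),u\}$. So $r$ and $r'$ are the ends of a short gate with key $u$, and $t(r')=v'$ by \eqref{eq:next}.

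\medskip
\noindent\emph{Step 4. The contradiction.}

By (c) and Step 3, there are two different hyperedges $\{v,d\}$ and $\{v,d'\}$ that avoid $a$. At most one of $d,d'$ equals $v'$, so one of them is inner and, by Step 3, guards $\{v,v'\}$. By admissibility, $\{v,v'\}$ is then not a hyperedge. Hence both $d$ and $d'$ are inner.

Let $r_1,r_2\in[x,y)$ be positions of $\{v,d\}$ and $\{v,d'\}$, where we may assume that $r_1$ comes first. By Step 3, $\{v',d\}$ occurs at a position $r_3\in[y,q]$. The short gate with ends $r_1,r_3$ and key $d$ traps $d'$, since $d'\in E_{r_2}$ and $d'>_{r_2}d$. This contradiction proves Proposition~\ref{prop:system}, and with it Theorem~\ref{thm:rank}.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

\subsection{The hypergraph}

We repeatedly replace a pair by its extensions with one vertex of a new hypergraph. This operation comes from the tree hypergraph of \cite{PTT} and its iterated versions in \cite{AKP,DP4}.

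Start with four \emph{base} vertices. For each of their six pairs $\{a,b\}$, add a separate \emph{gadget} with the $36$ vertices
\[
w_1,\dots,w_{27}\qquad\text{and}\qquad v_k,\ t_k,\ t_k'\quad(k=1,2,3).
\]
The $w_j$, $t_k$ and $t_k'$ are the \emph{middle} vertices of the gadget. Split $w_1,\dots,w_{27}$ into nine consecutive \emph{groups} of three. For each $k$, assign the three groups formed by $w_{9k-8},\dots,w_{9k}$ to the pairs $\{v_k,t_k\}$, $\{t_k,t_k'\}$ and $\{t_k',v_k\}$, in this order. The edges are:
\begin{enumerate}[label=(E\arabic*),leftmargin=*]
\item $\{a,b,x\}$ for every middle vertex $x$;
\item the nine groups;
\item for every $j$, the vertex $w_j$ together with the pair assigned to its group;
\item $\{v_1,v_2,v_3\}$.
\end{enumerate}
This is a $3$-uniform hypergraph on $4+6\cdot36=220$ vertices.

Suppose that it has a coloring with red, blue and green in which no edge is monochromatic. Two base vertices have the same color, say red; consider their gadget. By (E1), no middle vertex is red. By (E2), every group contains both blue and green. By (E3), no assigned pair is blue--blue or green--green. So one of $t_k,t_k'$ is blue, the other is green, and $v_k$ is red. This holds for every $k$, so (E4) is monochromatic, a contradiction.

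It remains to realize all edges as traces.

\subsection{The realization}

Let $B$ be the unit disk centered at the origin and let $R$ be a Reuleaux triangle of width $1$. Our body will be $C=R+\rho B$ for a small $\rho>0$. It is smooth, in the sense that every boundary point has a unique supporting line. Smoothness gives the following way to split a boundary point into a cluster.

\begin{obs}\label{obs:cluster}
Let a translate $K$ of $C$ have $o$ on its boundary, with inner unit normal $n$. Let $A$ be a finite set of vectors, and let $\tau\ne\ip{a}{n}$ for all $a\in A$. For all small $\eta>0$ and all $a\in A$, the translate $K+\eta\tau n$ contains $o+\eta a$ if and only if $\ip{a}{n}>\tau$.
\end{obs}

Call a unit vector \emph{sharp} if it is in the interior of the cone of outer normals at a vertex of $R$. The sharp vectors form three open arcs, whose six endpoints are the vertices of a regular hexagon. Write these endpoints as $\pm a_1,\pm a_2,\pm a_3$ with $a_1+a_2+a_3=0$, and let $a_0=0$. The base vertices will be the points $\eta a_0,\dots,\eta a_3$ for a tiny $\eta$.

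Among $a_0,\dots,a_3$, the two points furthest in direction $a_i$ are $a_0$ and $a_i$, and the two furthest in direction $-a_i$ are the other two. So we can assign six distinct sharp vectors $u$ to the six pairs, such that each pair is strictly ahead of the other two points in all directions close to its $u$.

Fix a pair and its vector $u$. As only translates matter, while constructing this gadget we place $R$ so that the vertex with outer normal $u$ is the origin. Then $-u$ is an inner point of the opposite arc, and we have:
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item $R\subset B$. For every unit vector $e$ close to $-u$, the points $\lambda e$ with $0<\lambda<1$ are in $\intr R$, and $-e$ is an outer normal of $R$ at $0$. Hence $C$ meets the line $\mathbb Re$ in the chord from $-\rho e$ to $(1+\rho)e$, with inner normals $e$ and $-e$ at these two ends.
\item There is a $\gamma>0$ such that $\ip{y}{u}\le-\gamma|y|$ for all $y\in R$.
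\item $R+u\subset B$, and $u$ is the only point of $R+u$ on the boundary of $B$. Indeed, $R$ has diameter $1$ and is smooth at $-u$, so only one diameter ends there.
\end{enumerate}

Give each middle vertex $x$ an index $i(x)$ and a width $\omega(x)$ as follows:
\[
\begin{array}{c|ccc}
x & w_j & t_k & t_k'\\ \hline
i(x) & j & 9k-\frac{11}2 & 9k-\frac52\\[2pt]
\omega(x) & \frac12 & 3 & 3
\end{array}
\]
Different indices differ by at least $\frac12$, and the members of each group are consecutive in the order of the indices. Also, $|j-i(x)|<\omega(x)$ if $x$ belongs to the edge (E3) of $w_j$, and $|j-i(x)|>\omega(x)$ otherwise.

We now choose three small parameters $\eps$, $\rho$ and $\eta$, in this order, each common to the six gadgets.

\medskip
\noindent\emph{Step 1. The edges (E1), (E2) and (E4), with translates of $R$.}

For now the origin stands for all base vertices, and the point $o'=(2-\eps^2)u$ stands for $v_1,v_2,v_3$. Let $e_i$ be $-u$ rotated by the angle $i\eps/60$, and put the middle vertex $x$ at $o'+e_{i(x)}$. With $\theta=i(x)\eps/60<\eps/2$ we get
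\[
|x|^2=(1-\eps^2)^2+2(2-\eps^2)(1-\cos\theta),
\]
so $1-\eps^2\le|x|<1$ for small $\eps$. Furthermore,
\begin{equation}\label{eq:middle}
x=u+\eps\,i(x)\,h+O(\eps^2),
\end{equation}
where $h$ is a fixed vector of length $1/60$ perpendicular to $u$.

For (E1), take $R+x/|x|$. By (R1), it has the origin on its boundary and $x$ in its interior. For any other middle vertex $x'$, the vector $x'-x/|x|$ has length at least $\eps/120-O(\eps^2)$, while its inner product with $u$ is $O(\eps^2)$. By (R2), this translate does not contain $x'$.

For (E2), consider a group $w_j,w_{j+1},w_{j+2}$, and let $K$ be the tangent cone of $R$ at $0$. By (R2), there is a $y$ with $\ip{y}{u}>0$ such that $y+K$ meets the line $\mathbb Rh$ in the segment from $(j-\frac14)h$ to $(j+\frac94)h$. By \eqref{eq:middle}, for small $\eps$ the translate $R+u+\eps y$ contains the group in its interior and no other middle vertex. It misses the origin, because $R\subset B$ and $|u+\eps y|>1$.

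For (E4), take $R+o'+(1-\eps)u$, which has $o'$ in its interior. The edges (E3) will be realized by translates of $C$ close to $R+o'$.

We check that no unwanted points appear. As $\eps\to0$, the translates for (E1) and (E2) tend to $R+u$, the set $R+o'$ tends to $R+2u$, and the translate for (E4) tends to $R+3u$. The points of a gadget with a vector $u'\ne u$ tend to $u'$ or $2u'$. By (R1) and (R3):
\begin{itemize}
\item $R+u$ contains none of $2u$, $u'$, $2u'$;
\item $R+2u\subset(u+B)\cap\{y:\ip{y}{u}\ge1\}$ contains none of $0$, $u'$, $2u'$;
\item $R+3u\subset\{y:\ip{y}{u}\ge2\}$ contains none of $0$, $u$, $u'$, $2u'$.
\end{itemize}
These sets are closed, so the corresponding non-incidences hold for all small $\eps$. Fix such an $\eps$.

\medskip
\noindent\emph{Step 2. Passing to $C$, and the edges (E3).}

Move each middle vertex $x$ to $o'+r_xe_{i(x)}$, where $r_x>0$ is defined by
\[
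|r_xe_0-\rho e_{\omega(x)}|=1+\rho.
\]
Note that $r_x\to1$ as $\rho\to0$. For (E1), use $C+(1+\rho)x/|x|$. By (R1), it has the origin on its boundary, with inner normal $x/|x|$, which is close to $u$. For (E2) and (E4), just replace $R$ by $C$. For small $\rho$, all the strict incidences and non-incidences of Step 1 survive.

For the edge (E3) of $w_j$, take
\[
F_j=C+o'+\rho e_j.
\]
By (R1), it has $o'$ on its boundary, with inner normal $e_j$. The vector $r_xe_{i(x)}-\rho e_j$ has direction close to $-u$. Its length increases strictly with $|j-i(x)|$, and equals $1+\rho$ when $|j-i(x)|=\omega(x)$. By (R1), the middle vertices of this edge lie in the interior of $F_j$, and all other middle vertices lie outside $F_j$. Fix a small $\rho$ for which all this holds.

\medskip
\noindent\emph{Step 3. Splitting the clusters.}

Replace the origin by the four base points $\eta a_0,\dots,\eta a_3$, and replace $o'$ by the three points
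\[
v_k=o'+\eta e_{9k-4}\qquad(k=1,2,3).
\]
By the choice of $u$ and Observation~\ref{obs:cluster}, each translate for (E1) can be shifted by $O(\eta)$ so that it contains the required two base points and not the other two. If $9k-8\le j\le9k$, then $v_k$ is strictly ahead of the other two points of its cluster in direction $e_j$. So $F_j$ can be shifted by $O(\eta)$ to contain only $v_k$ from this cluster, or no point of it, whichever the edge requires. All other incidences and non-incidences were strict, so they are unchanged for small $\eta$. Every edge is now a trace of $C$, and Theorem~\ref{thm:lower} follows.\qed

\section{Open questions}\label{sec:open}

Let $m^*$ be the least number that can replace $15$ in the first statement of Theorem~\ref{thm:main}. We have shown that $4\le m^*\le15$.

\begin{question}
Is $m^*=4$?
\end{question}

The two factors in our bound $15=2\cdot7+1$ are tight for the unit disk: Theorem~\ref{thm:local} is sharp, and the disk circumscribed about a tile meets the interiors of seven tiles. An improvement may therefore have to coordinate the colorings of different tiles, which our proof does not do.

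The construction in Section~\ref{sec:lower} relies on opposite boundary arcs with very different curvatures, so it says nothing about disks. We do not know whether the threshold $3$ is enough for the unit disk on arbitrary finite point sets.

\end{document}
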